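# Cohomology rings and stable splittings of locally standard torus actions over arbitrary orbit spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li Yu found a stable splitting, a Hochster formula and the cohomology ring of the moment-angle manifold over a nice manifold with corners. We determine the cohomology ring, and the cochain algebra up to quasi-isomorphism, of every locally standard torus action whose orbit space has finitely many facets. The topology of the faces, the characteristic function, the Chern class and the coefficient ring are arbitrary. The same model gives the equivariant cohomology for every closed subgroup of the torus. When the Chern class vanishes, we deduce an integral Hochster formula, a closed product formula and a stable splitting. Yu's results correspond to the identity characteristic matrix.

## 1. Introduction

### 1.1. The spaces

Let $N$ be a lattice and $T=(N\otimes\mathbb R)/N$. We fix the following data.

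* A finite-dimensional simplicial complex $Q$ with totally ordered vertices, and subcomplexes $F_1,\dots,F_m$. For a simplex $\sigma$, put $I(\sigma)=\{j:\sigma\subseteq F_j\}$.
* Vectors $\lambda_1,\dots,\lambda_m\in N$ satisfying condition **(U)**: for every $\sigma$, the family $(\lambda_j)_{j\in I(\sigma)}$ is part of a basis of $N$. Let $T_\sigma\subseteq T$ be the subtorus determined by this family.
* A principal $T$-bundle $P\to Q$ and a cocycle $c\in Z^2(Q;N)$ representing its Chern class. Our convention is that the fundamental class in $H^1(T;N)$ transgresses to $-[c]$.

Let $M$ be the quotient of $P$ in which the fibre over each interior point of $\sigma$ is divided by $T_\sigma$. Spaces are compactly generated.

A smooth $T$-manifold is *locally standard* if it is locally modelled on $\mathbb C^k\times (S^1)^{\dim T-k}\times\mathbb R^l$. Every such manifold whose orbit space has finitely many facets is of the above form, with $Q$ a triangulation of the orbit space and $F_j$ its facets [KK, Proposition 7.8 and Construction 8.3]. Yu's manifold $\mathcal Z_Q$ is the case where $N=\mathbb Z^m$, the $\lambda_j$ are the standard basis, and $P$ is trivial.

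Throughout, $R$ is a commutative ring. Put
$$L_\sigma=\{\chi\in\operatorname{Hom}(N,R):\chi(\lambda_j)=0\text{ for }j\in I(\sigma)\},$$
so that $\Lambda^qL_\sigma=H^q(T/T_\sigma;R)$. Let $C^p(Q;\Lambda^qL)$ consist of the $p$-cochains $f$ with $f(\sigma)\in\Lambda^qL_\sigma$ for all $\sigma$.

We have $L_{\sigma'}\subseteq L_\sigma$ when $\sigma'$ is a face of $\sigma$. Hence $C^*(Q;\Lambda L)$ is a differential graded algebra (dga) under the ordinary coboundary and cup product. By the Künneth theorem, it is the $E_1$-page of the *orbit spectral sequence*, defined by the preimages in $M$ of the skeleta of $Q$.

### 1.2. Previous results

Write $F_J=\bigcup_{j\in J}F_j$. Yu [Y1] proved
$$\Sigma\mathcal Z_Q\simeq\bigvee_{J\subseteq[m]}\Sigma^{|J|+1}(Q/F_J),\qquad H^k(\mathcal Z_Q)\cong\bigoplus_{J\subseteq[m]}H^{k-|J|}(Q,F_J),\tag{1}$$
and determined the product up to sign. He extended this to arbitrary families of subcomplexes in [Y2]. For other characteristic functions and bundles, the best results I know are the following.

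* **The full torus.** The ring $H_T^*(M;\mathbb Z)$ is the topological face ring of $Q$. Yu [Y1] proved this for trivial $P$. Wei [W], extending work of Xiong and Zeng, proved it for all $P$ and found the $H^*(BT)$-module structure. These data do not determine even the Betti numbers of $M$ (§6).
* **Ordinary cohomology.** Franz computed the groups [F2] and the ring [F3] for partial quotients of moment-angle complexes. There $P$ is trivial and all faces are contractible. Other special orbit spaces are treated in [MP, AMPZ, SS]. Gugenheim and May [GM] gave an additive model for principal torus bundles. Solomadin [S] expressed the rational cohomology groups of toric diagrams as sheaf cohomology.
* **Splittings.** Hasui, Kishimoto and Sato [HKS] split $\Sigma M$ at each prime when $M$ is quasitoric.

### 1.3. The model

The following construction applies to any $N=\mathbb Z^n$, $\lambda_j=(\lambda_{1j},\dots,\lambda_{nj})$ and $c=(c_1,\dots,c_n)$. It does not require (U). Cochains are normalized, brackets are graded commutators, and graded coefficients obey the Koszul sign rule.

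For $\alpha\in\mathbb N^m$, put $Q_\alpha=\bigcap_{\alpha_j>0}F_j$, with $Q_0=Q$. For a graded algebra $V$, put
$$A(V)=\bigoplus_\alpha C^*(Q_\alpha;V)\,x^\alpha,\qquad \deg x_j=2.$$
To multiply $fx^\alpha$ and $gx^\beta$, restrict to $Q_{\alpha+\beta}$ and take the cup product. The cohomology of $A=A(R)$, under the coboundary $\delta$, is Yu's topological face ring.

Let $\mathcal O=R[N]=R[t_1^{\pm1},\dots,t_n^{\pm1}]$ and $y_i=t_i-1$. Put
$$K=\mathcal O\otimes\Lambda(e_1,\dots,e_n),\qquad u_i=\partial/\partial e_i,\qquad \kappa=\sum_i y_iu_i,$$
where $\deg e_i=-1$ and $\deg u_i=1$. Thus $(K,\kappa)$ is the Koszul resolution of $R$. Define
$$\mathcal E=A(\operatorname{End}_{\mathcal O}K),\qquad \mathcal K=A\otimes\Lambda(u_1,\dots,u_n)\subseteq\mathcal E .$$
Each element of $\mathcal E$ is uniquely a sum $\sum e_If_{IJ}u_J$ with $f_{IJ}\in A(\mathcal O)$, where $e_I$ and $u_J$ are increasing products. We have $[u_i,e_k]=\delta_{ik}$. We identify $\Lambda(u_1,\dots,u_n)$ with $\Lambda\operatorname{Hom}(N,R)$.

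Let $\varepsilon:\mathcal E\to\mathcal K$ set all $e_i=0$ and all $t_i=1$ in this normal form. With $\min\varnothing=\infty$, put
$$\nabla_if=\frac{f|_{t_1=\dots=t_{i-1}=1}-f|_{t_1=\dots=t_i=1}}{t_i-1},\qquad h(e_Ifu_J)=\sum_{i<\min I}e_ie_I(\nabla_if)u_J .$$

For an $\mathcal O$-valued $k$-cochain $f$, define
$$(\delta_cf)(\sigma)=f(\sigma^{(0)})+\sum_{s=1}^k(-1)^s\,t^{c(\sigma_{s-1,s,s+1})}f(\sigma^{(s)})+(-1)^{k+1}f(\sigma^{(k+1)}).\tag{2}$$
Here $\sigma^{(s)}$ omits the $s$-th vertex, and $\sigma_{s-1,s,s+1}$ is the face spanned by the indicated vertices. Extend this to $\mathcal E$ by $\delta_c(e_Ifx^\alpha u_J)=(-1)^{|I|}e_I(\delta_cf)x^\alpha u_J$. Finally, set
$$W=(t^c-1)+\sum_j(t^{\lambda_j}-1)x_j,\qquad \tau=\sum_{r=0}^{n-1}(-h\delta_c)^rhW,$$
$$d'=[\kappa,-],\qquad d''=\delta_c+[\tau,-],\qquad d=d'+d'',$$
where $t^c-1$ is the $2$-cochain $\sigma\mapsto t^{c(\sigma)}-1$.

### 1.4. Results

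**Theorem 1.** *Let $G\subseteq T$ be a closed subgroup. Form $\mathcal E$ and $\mathcal K$ from the lattice of $T/G$ and the images of $\lambda_j$ and $c$.*

**(a)** *$(\mathcal E,d)$ is a dga. It is connected to the singular cochain algebra $C^*(EG\times_GM;R)$ by a zigzag of dga quasi-isomorphisms.*

**(b)** *The graded ring $H_G^*(M;R)$ is the cohomology of $\mathcal K$ with differential and product*
$$\bar d\,b=\varepsilon(db),\qquad a*b=\sum_{r=0}^{2n}\varepsilon\big(a\cdot(-hd'')^rb\big).$$

**(c)** *For $G=1$, the submodule $C^*(Q;\Lambda L)\subseteq\mathcal K$ is a $\bar d$-subcomplex with cohomology $H^*(M;R)$.*

If $Q$ is finite, $\mathcal K$ has finite rank in each degree. Its differential is written out in (8) and (9). We do not claim that $*$ is associative before passing to cohomology.

**Theorem 2.** *Suppose that $P$ is trivial.*

**(a)** *For every $R$, the orbit spectral sequence degenerates at $E_2$ and its filtration splits. Thus*
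$$H^k(M;R)\cong\bigoplus_{p+q=k}H^p(Q;\Lambda^qL).$$

**(b)** *The ring $H^*(M;R)$ is the cohomology of the dga $\mathrm{Cl}$ obtained from $A$ by adjoining elements $v_1,\dots,v_n$ of degree one that graded commute with $A$ and satisfy*
$$dv_i=\sum_j\lambda_{ij}x_j,\qquad v_i^2=-\sum_j\binom{\lambda_{ij}}2x_j,\qquad v_iv_k+v_kv_i=-\sum_j\lambda_{ij}\lambda_{kj}x_j\quad(i\ne k).$$
*The same holds for $H_G^*(M;R)$, using the lattice of $T/G$.*

**(c)** *If $2$ is invertible in $R$, or if each $\lambda_j$ is a standard basis vector, then $H^*(M;R)\cong H^*(Q;\Lambda L)$ as graded rings.*

For the splitting, choose a decomposition $T=T_1\times\dots\times T_r$ such that each $\lambda_j$ lies in the lattice of one factor. The choice $r=1$ is always allowed. Then $L=L_1\oplus\dots\oplus L_r$. A *weight* is a tuple $\mathbf q$ with $0\le q_a\le\dim T_a$. Put $|\mathbf q|=\sum_a q_a$, $\Lambda^{\mathbf q}L=\bigotimes_a\Lambda^{q_a}L_a$, and $\nu=\max_a\dim T_a$.

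**Theorem 3.** *Suppose that $P$ is trivial and $Q$ is connected. Choose $R$ and a partition $\Omega$ of the set of weights in either of these ways:*

1. *$R=\mathbb Z[1/\nu!]$, and $\Omega$ is the partition into singletons.*
2. *$R=\mathbb Z_{(p)}$, and $\mathbf q\sim\mathbf q'$ if, for each $a$, the numbers $q_a,q_a'$ are both zero, or are both positive and congruent modulo $p-1$.*

*Then the $R$-localization of $\Sigma M$ is homotopy equivalent to a wedge $\bigvee_{\omega\in\Omega}X_\omega$ of simply connected spaces with*
$$H^{k+1}(X_\omega;R)\cong\bigoplus_{\mathbf q\in\omega}H^{k-|\mathbf q|}(Q;\Lambda^{\mathbf q}L)\qquad(k\ge1).$$

**Relation to earlier work.** For $\mathcal Z_Q$, we have
$$C^*(Q;\Lambda L)=\bigoplus_JC^*(Q,F_J)\,u_J .$$
So Theorem 2 gives Yu's groups and ring, with all signs. In Theorem 3 we can take $\nu=1$. No prime is then inverted, and the summands are those of (1), as shown in §5.

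For $G=T$ we have $\mathcal E=A$, which gives the ring of Yu and Wei. For partial quotients, Theorem 2(b) is Franz's twisted product, and (c) corresponds to his untwisting theorem.

What is new is that the ordinary cohomology ring, and the cochain algebra itself, are determined with no restriction on the faces, $\lambda$, $c$ or $R$. Likewise, the integral formula 2(a) and the splitting hold for arbitrary faces and arbitrary $\lambda$ simultaneously.

**Sources of the method.** The Cartan model in §2 follows Franz [F1] and Gugenheim–May [GM]. The operator $\kappa+\tau$ is a version of the Koszul matrix factorization of a residue field, whose relation to Clifford algebras is well known [D]. Its higher terms are modelled on the twisted complexes of Toledo and Tong [TT]. The formula for $*$ comes from homological perturbation. Theorem 3 uses the power-map telescopes of Mimura–Nishida–Toda, as in [HKS].

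## 2. A Cartan model

Let $(N,\lambda,c)$ be arbitrary, and regard $Q$ as a simplicial set. Let $BN$ be the simplicial abelian group with $BN_k=Z^1(\Delta^k;N)$. Define a principal $BN$-bundle $Y\to Q$ by
$$Y_k=\{(\sigma,a):\sigma\in Q_k,\ a\in C^1(\Delta^k;N),\ \delta a=-\sigma^*c\}.$$
Explicitly, $a_{il}=a_{ij}+a_{jl}+c(\sigma_{i,j,l})$. Write $Y_\alpha$ and $Y_J$ for the restrictions to $Q_\alpha$ and $\bigcap_{j\in J}F_j$.

Put $\mathbb S=B\mathbb Z$ and $\mathbb E_k=C^1(\Delta^k;\mathbb Z)$. The simplicial abelian group $\mathbb E$ contains $\mathbb S$. It is contractible, because its Moore complex is an isomorphism $\mathbb Z\to\mathbb Z$ from degree $2$ to degree $1$. The group $\mathbb S^m$ acts on $Y$ through $\lambda$. Using balanced products, define
$$X=X(N,\lambda,c)=\bigcup_{J\subseteq[m]}\mathbb E^J\times_{\mathbb S^J}Y_J\ \subseteq\ \mathbb E^m\times_{\mathbb S^m}Y .$$

**Lemma 4.** *For the data of §1.1, there is a map $|X|\to M$ over $Q$ that is a weak equivalence over every subcomplex. If $(N',\lambda',c')$ are the induced data for $T/G$, then $|X(N',\lambda',c')|$ is weakly equivalent to $EG\times_GM$.*

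*Proof.* In barycentric coordinates $s_i$, the formula $(a,s)\mapsto\sum_i s_ia_{0i}\bmod N$ defines a homomorphism $\theta:|BN|\to T$. It is natural in $N$ and is a homotopy equivalence.

The cochain $a_{01}$ on $Y$ restricts to the fundamental class of the fibre and has coboundary $-c$. Hence the $T$-bundle associated with $|Y|$ is $P$, and there is a $\theta$-equivariant map $|Y|\to P$ over $Q$. The composites $|\mathbb E^J\times Y_J|\to|Y_J|\to M$ are $|\mathbb S^J|$-invariant. They glue to a $\theta$-equivariant map $|X|\to M$.

Build both spaces over successive skeleta of $Q$. For a simplex $\sigma$ with $J=I(\sigma)$, we attach $|\mathbb E^J\times_{\mathbb S^J}(Y|_\sigma)|$ and $(P|_\sigma)/T_\sigma$, respectively, along their parts over $\partial\sigma$. These are bundles over $\sigma$, and the map on fibres is
$$|\mathbb E^J\times_{\mathbb S^J}BN|\to T/T_\sigma .$$
This is an equivalence, because $\mathbb Z^J$ is a direct summand of $N$ by (U). The gluing lemma proves the first assertion.

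The group $BN$ acts freely on $X$, and $X(N',\lambda',c')=X\times_{BN}BN'$. Its realization is therefore equivalent to the homotopy quotient of $|X|\times|BN'|$ by $|BN|$. By the first assertion, this is equivalent to the homotopy quotient of $M\times T/G$ by $T$, which is $EG\times_GM$. ∎

Chains on a simplicial group act on the chains of a space on which the group acts, through the shuffle map. We use the classical fact that the shuffle map is an associative, commutative map of differential graded coalgebras [EM, §17].

The $1$-simplices $[\lambda_j]\in C_1(BN;\mathbb Z)$ are primitive cycles. They anticommute and square to zero. Thus $(\iota_jg)(z)=g([\lambda_j]\cdot z)$ defines derivations of degree $-1$ on cochains. They square to zero and anticommute with each other and with $\delta$. We obtain a dga
$$\mathcal D=\bigoplus_\alpha C^*(Y_\alpha;R)\,x^\alpha,\qquad d_{\mathcal D}=\delta-\sum_jx_j\iota_j .$$
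Write $\mathcal D(V)$ for the same construction with coefficients in $V$.

**Lemma 5.** *There is a dga quasi-isomorphism $C^*(X;R)\to\mathcal D$.*

*Proof.* Let $\xi\in\mathbb E_1$ be the simplex with $a_{01}=1$. Let $\gamma\in\mathbb E_2$ be the simplex with $(a_{01},a_{02},a_{12})=(0,1,0)$. Both are primitive in $C_*(\mathbb E;\mathbb Z)$, and $\partial\gamma=-\xi$.

The symmetric group permutes the shuffles in $\gamma^r$ freely, preserving their signs and the resulting simplices. So $\gamma^{(r)}=\gamma^r/r!$ is an integral chain, and
$$\partial\gamma^{(r)}=-\gamma^{(r-1)}\xi,\qquad \Delta\gamma^{(r)}=\sum_s\gamma^{(s)}\otimes\gamma^{(r-s)}.$$
Put $\gamma^{(\alpha)}=\prod_j\gamma_j^{(\alpha_j)}$, and let $1_j\in\mathbb N^m$ be the $j$-th unit vector. The shuffle map induces a map of differential graded coalgebras
$$\bigoplus_\alpha\gamma^{(\alpha)}\otimes C_*(Y_\alpha)\longrightarrow C_*(X),\tag{3}$$
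where
$$\partial(\gamma^{(\alpha)}\otimes z)=\gamma^{(\alpha)}\otimes\partial z-\sum_{\alpha_j>0}\gamma^{(\alpha-1_j)}\otimes[\lambda_j]z.$$
Its $R$-dual is the required map. Both sides of (3) are nonnegatively graded free abelian groups, so it suffices to prove that (3) is a quasi-isomorphism.

Let $\Gamma_J$ be the span of the $\gamma^{(\alpha)}$ supported in $J$. For any simplicial $\mathbb S^J$-set $Z$, we claim that the analogous map
$$\Gamma_J\otimes C_*(Z)\to C_*(\mathbb E^J\times_{\mathbb S^J}Z)$$
is a quasi-isomorphism.

Both sides send equivariant maps that are weak equivalences to quasi-isomorphisms. On the left, filter by $|\alpha|$. On the right, compare bundles over $\mathbb E^J/\mathbb S^J$. Replacing $Z$ by $\mathbb E^J\times Z$, we may therefore assume that the action is free. Then $Z$ is built from cells $\mathbb S^J\times\Delta^k$. Induction on $k$, the five lemma and passage to the union reduce the claim to $Z=\mathbb S^J$.

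In that case the right side is $C_*(\mathbb E^J)$. The left side is quasi-isomorphic to the Koszul complex $\Gamma_J\otimes\Lambda(\xi_j:j\in J)$. Both have the homology of a point, and the claim follows.

Now filter (3) by the skeleta of $Q$. The graded piece for $\sigma$ is the map of the claim for the pair $(Y|_\sigma,Y|_{\partial\sigma})$, with $J=I(\sigma)$. ∎

## 3. Proof of Theorem 1

By Lemmas 4 and 5, part (a) amounts to comparing $\mathcal E$ with $\mathcal D$ for arbitrary $(N,\lambda,c)$.

### 3.1. Curvature

For an $\mathcal O$-valued $k$-cochain $f$ on $Q_\alpha$, define a cochain on $Y_\alpha$ by
$$\tilde f(\sigma,a)=t^{a_{01}+a_{12}+\dots+a_{k-1,k}}f(\sigma).$$
This extends to an injective algebra map $\mathcal E\to\mathcal D(\operatorname{End}_{\mathcal O}K)$ fixing $x_j,e_i,u_i$. Let $\rho\in C^1(Y;\mathcal O)$ be given by $\rho(\sigma,a)=t^{a_{01}}-1$. We claim that
$$d_{\mathcal D}\tilde f+[\rho,\tilde f]=\widetilde{\delta_cf},\qquad d_{\mathcal D}\rho+\rho^2=-\widetilde W.\tag{4}$$

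First, (2) vanishes on degenerate simplices. If vertices $s$ and $s+1$ coincide, the corresponding two terms cancel and all others vanish.

Next, evaluate $\delta\tilde f$ on a $(k+1)$-simplex. Deleting an inner vertex $s$ changes the sum of consecutive entries of $a$ by $c(\sigma_{s-1,s,s+1})$. Deleting the first or last vertex removes $a_{01}$ or $a_{k,k+1}$, and adding $[\rho,\tilde f]$ restores these two factors. Also $\iota_j\tilde f=0$, since every simplex of $[\lambda_j]\cdot z$ lies over a degenerate simplex of $Q$. This proves the first identity.

The second follows from $\iota_j\rho=t^{\lambda_j}-1$ and
$$(\delta\rho+\rho^2)(\sigma,a)=t^{a_{01}+a_{12}}-t^{a_{02}}=-t^{a_{01}+a_{12}}(t^{c(\sigma)}-1).$$

The derivation $d_{\mathcal D}+[\rho,-]$ has square $[d_{\mathcal D}\rho+\rho^2,-]$, and it annihilates $d_{\mathcal D}\rho+\rho^2$. By (4) and injectivity, $\delta_c$ is therefore a derivation of $\mathcal E$ satisfying
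$$\delta_c^2=-[W,-],\qquad\delta_cW=0.\tag{5}$$

### 3.2. The differential squares to zero

We have
$$d'h+hd'=1-\varepsilon,\qquad h^2=0,\qquad \varepsilon h=h\varepsilon=0.\tag{6}$$
For $n=1$, the first identity says $y\nabla f=f-f|_{t=1}$ and $\nabla(yf)=f$, and the others are immediate. In general, $h$ is the standard tensor product of these contractions.

Call $p+2|\alpha|$ the *base degree* of a $p$-cochain times $x^\alpha$. It differs from the total degree by at most $n$. The operator $hd''$ preserves total degree and raises base degree. Hence $(hd'')^{2n+1}=0$. This gives a vanishing criterion:
$$\varepsilon z=0,\quad hz=0,\quad hdz=0\quad\Longrightarrow\quad z=0.\tag{7}$$
Indeed, (6) then gives $z=hd'z=-hd''z$.

**Lemma 6.** *We have $d'\tau+\delta_c\tau+\tau^2=W$. Consequently $d^2=0$.*

*Proof.* Put $D=\kappa+\tau$ and
$$z=\delta_cD+D^2-W=d'\tau+\delta_c\tau+\tau^2-W.$$
Since $d=\delta_c+[D,-]$, equation (5) gives $d^2=[z,-]$ and
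$$dz=-[W,D]+[\delta_cD,D]+[D,\delta_cD]-[D,W]=0.$$
Each of the four terms of $z$ is killed by $\varepsilon$.

Each application of $h$ adds a factor $e_i$. The definition of $\tau$ therefore gives $\tau=hW-h\delta_c\tau$. In particular $\tau\in\operatorname{im}h$, so $hd'\tau=\tau$ by (6).

Write $\tau=\sum_I e_I\tau_I$. As $\tau\in\operatorname{im}h$, the coefficient $\tau_I$ is independent of $t_i$ for $i<\min I$. The coefficients of $\tau^2$ inherit this property, so $h(\tau^2)=0$. Hence $hz=\tau+h\delta_c\tau-hW=0$. Now apply (7). ∎

### 3.3. Proof of (a)

Let $V=\operatorname{End}_R(K)$, and put $\Theta=\rho+\tilde\tau\in\mathcal D(V)$. By (4) and Lemma 6,
$$d_{\mathcal D}\Theta+[\kappa,\Theta]+\Theta^2=0.$$
Thus $d_\Theta=d_{\mathcal D}+[\kappa+\Theta,-]$ is a differential on $\mathcal D(V)$. By (4), the map $f\mapsto\tilde f$ is a dga map from $\mathcal E$ to $(\mathcal D(V),d_\Theta)$.

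Let $K_+\subset K$ be the ideal generated by the $y_i$ and $e_i$. Then $K=R\oplus K_+$ as complexes, and $K_+$ is contractible by (6). Let $U\subset V$ consist of the endomorphisms preserving $K_+$. The action on $K/K_+$ defines a dga map $U\to R$. Both $\kappa$ and $\Theta$ lie in $\mathcal D(U)$ and map to zero. We obtain dga maps
$$\mathcal E\longrightarrow(\mathcal D(V),d_\Theta)\longleftarrow(\mathcal D(U),d_\Theta)\longrightarrow\mathcal D.$$
We show that all three are quasi-isomorphisms.

For the last two, filter by base degree. This filtration is finite in each total degree, and only $[\kappa,-]$ survives on the associated graded. It remains to note that
$$V/U=\operatorname{Hom}_R(K_+,R),\qquad \ker(U\to R)=\operatorname{Hom}_R(K,K_+)$$
are contractible.

For the first map, filter first by $|\alpha|$. This removes the terms $x_j\iota_j$ and the terms of $\tau$ involving $x$. Then filter by the skeleta of $Q$. Both filtrations are finite in each degree.

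The remaining terms of $\tilde\tau$ are supported over nondegenerate simplices of positive dimension. The vertices of a simplex of $Q$ are weakly increasing, so left or right multiplication by these terms raises the skeletal filtration. On $\mathcal E$, the operator $\delta_c$ raises it too. The associated graded map is therefore a product of maps
$$C^*(\sigma,\partial\sigma;\operatorname{End}_{\mathcal O}K)\longrightarrow\big(C^*(Y|_\sigma,Y|_{\partial\sigma};V),\ \delta+[\kappa+\rho,-]\big),$$
one for each $\alpha$ and each simplex $\sigma\cong\Delta^p$ of $Q_\alpha$.

Choose $a^0\in C^1(\Delta^p;N)$ with $\delta a^0=-c$ and $a^0_{i,i+1}=0$. Writing $a=a^0+b$ identifies $Y|_\sigma$ with $\Delta^p\times BN$. On any simplex mapping onto $\sigma$, we have $a_{s,s+1}=b_{s,s+1}$ for all $s$. So the displayed map is the same as in the case $c=0$.

In that case, substitute $g=g'\,t^{b_{0k}}$ for a $k$-cochain $g$. This turns $\delta+[\rho,-]$ into the usual coboundary with local coefficients in $V$, where $N$ acts by conjugation. It turns $\tilde f$ into the pullback of $f$, whose values lie in $V^N=\operatorname{End}_{\mathcal O}K$.

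Each $V^i$ is a finite sum of copies of the coinduced module $\operatorname{Hom}_R(R[N],\mathcal O)$. Hence $H^{>0}(N;V^i)=0$, and
$$C^*(Z;(V^i)^N)\to C^*(Z\times BN;V^i)$$
is a quasi-isomorphism for $Z=\Delta^p$ and $Z=\partial\Delta^p$. Since $V$ is bounded, the associated graded map is a quasi-isomorphism. This proves (a).

### 3.4. Proof of (b)

The kernel of $\varepsilon$ is the right ideal
$$\mathfrak I=\sum_iy_i\mathcal E+\sum_ie_i\mathcal E.$$
It is a subcomplex because $dy_i=0$ and $de_i=y_i$. It is acyclic: filter by base degree and apply (6). Thus $(\mathcal K,\bar d)=\mathcal E/\mathfrak I$ is a right dg $\mathcal E$-module, and $\varepsilon$ is a quasi-isomorphism.

Define $\zeta:\mathcal K\to\mathcal E$ by $\zeta b=\sum_{r=0}^{2n}(-hd'')^rb$. Then $\zeta b=b-hd''\zeta b$. By (6),
$$\varepsilon\zeta b=b,\qquad h\zeta b=0,\qquad hd\zeta b=(\zeta b-b)+hd''\zeta b=0.$$
Applying (7) to $d\zeta b-\zeta\bar db$ shows that $\zeta$ is a chain map. It is inverse to $\varepsilon$ on cohomology.

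Since $\zeta a-a\in\mathfrak I$, we have $\varepsilon(\zeta a\cdot\zeta b)=\varepsilon(a\cdot\zeta b)=a*b$. So $*$ is a chain map inducing the product of $H^*(\mathcal E)$. This proves (b).

### 3.5. The differential, and proof of (c)

Put $\bar\tau=\tau|_{t=1}$. Since $\tau\in\mathfrak I$,
$$\bar d\,b=\delta b-(-1)^{\deg b}\,\varepsilon(b\bar\tau).\tag{8}$$
Modulo $\mathfrak I$, right multiplication by $e_i$ is right contraction on $\Lambda(u)$. The operator $\delta_c$ kills $\mathcal O[x]$, so
$$\bar\tau=\sum_ie_i\Big(c_i+\sum_j\lambda_{ij}x_j\Big)+\sum_{|I|\ge2}e_Ic_I,\qquad c_I\in C^{|I|+1}(Q;R).\tag{9}$$
At $t=1$, the operator $\nabla_i$ is $\partial/\partial t_i$. Starting from $c_{\{i\}}=c_i$, the recursion for $\tau$ therefore gives
$$c_{\{i\}\cup I}(\sigma)=\sum_{s=1}^{|I|+1}(-1)^{|I|+1+s}\,c_i(\sigma_{s-1,s,s+1})\,c_I(\sigma^{(s)})\qquad(i<\min I).$$
Up to sign, these are the iterated cup-one products of [GM].

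Thus $\bar d=\delta+\partial_\lambda+\partial_c$, where $\partial_\lambda$ is the Koszul differential $u_i\mapsto\sum_j\lambda_{ij}x_j$. The operator $\partial_c$ combines contractions with cup products by the $c_I$.

Now assume (U). The submodule $C^*(Q;\Lambda L)$ is killed by $\partial_\lambda$. It is preserved by $\delta$ and $\partial_c$, because contractions preserve $\Lambda L_\sigma$ and $L_{\sigma'}\subseteq L_\sigma$ for faces $\sigma'$.

Filter $\mathcal K$ by cochain degree. The associated graded is the product, over $\sigma$, of the Koszul complexes
$$R[x_j:j\in I(\sigma)]\otimes\Lambda\operatorname{Hom}(N,R).$$
Extend $(\lambda_j)_{j\in I(\sigma)}$ to a basis of $N$. This writes each such complex as $\Lambda L_\sigma$ tensored with a Koszul resolution of $R$. So the inclusion $C^*(Q;\Lambda L)\to\mathcal K$ is a quasi-isomorphism. ∎

## 4. Proof of Theorem 2

Take $c=0$. Then $\bar d=\delta$ on $C^*(Q;\Lambda L)$.

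**(a)** For $G=1$, all comparison maps above are defined for every subcomplex of $Q$ and commute with restriction. The restriction maps are surjective. Hence the comparison maps are filtered quasi-isomorphisms for the skeletal filtration. The filtered complex $\bigoplus_qC^*(Q;\Lambda^qL)[-q]$ degenerates at $E_2$, and the filtration on its cohomology splits. This proves (a).

**(b)** This argument does not use (U), so it applies to every $G$. We have $\tau=\sum_i e_iw_i$, where $w_i=\nabla_iW\in\mathcal O[x]$. The elements of $\mathcal O[x]$ are central cocycles in $\mathcal E$. Moreover,
$$du_i=w_i,\qquad de_i=y_i,\qquad d|_A=\delta.$$
Put $w_{ik}=\nabla_kw_i$, so that $w_i=\sum_j\lambda_{ij}x_j+\sum_ky_kw_{ik}$. Since
$$\nabla_it^a=\frac{t_i^{a_i}-1}{t_i-1}\,t_{i+1}^{a_{i+1}}\cdots t_n^{a_n},$$
the values at $t=1$ are
$$\bar w_{ii}=\sum_j\binom{\lambda_{ij}}2x_j,\qquad \bar w_{ik}=\sum_j\lambda_{ij}\lambda_{kj}x_j\ \ (i<k),\qquad \bar w_{ik}=0\ \ (i>k).$$

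Define $\mu_i=u_i-\sum_kw_{ik}e_k$. Then
$$d\mu_i=\sum_j\lambda_{ij}x_j,\qquad \mu_i^2=-w_{ii},\qquad \mu_i\mu_k+\mu_k\mu_i=-w_{ik}-w_{ki}.$$

The algebra $\mathrm{Cl}$ is the tensor product over $R[x]$ of $A$ with a Clifford algebra. It is therefore free over $A$ on the increasing products $v_J$. Its differential respects the relations because the $dv_i$ are central.

The map $\phi(fv_J)=f\mu_J$ is a chain map $\mathrm{Cl}\to\mathcal E$. It is multiplicative modulo the two-sided ideal $(y)=\sum_iy_i\mathcal E\subseteq\mathfrak I$. Also, $\varepsilon\phi(fv_J)$ equals $fu_J$ plus terms of lower exterior degree. So $\varepsilon\phi$ is an isomorphism of complexes, and $\phi$ is a quasi-isomorphism.

For cocycles $a,b$, the difference $\phi(ab)-\phi(a)\phi(b)$ is a cocycle in the acyclic complex $\mathfrak I$. Thus $\phi$ induces a ring isomorphism.

**(c)** Give $\mathcal K=A\otimes\Lambda(u)$ its ordinary tensor product multiplication. Then $C^*(Q;\Lambda L)\to\mathcal K$ is a dga quasi-isomorphism. If each $\lambda_j$ is a standard basis vector, then $\mathrm{Cl}=\mathcal K$ and we are done.

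Suppose that $2$ is invertible. Define
$$\mu_i'=t_iu_i+\sum_k t_i\frac{\partial w_k}{\partial t_i}\,e_k,\qquad \hat\mu_i=\tfrac12(\mu_i+\mu_i').$$
Since $W=\sum_k y_kw_k$, we have $d\mu_i'=t_i\,\partial W/\partial t_i=\sum_j\lambda_{ij}t^{\lambda_j}x_j$. Consequently
$$d\hat\mu_i=\sum_j\lambda_{ij}\frac{1+t^{\lambda_j}}2\,x_j,\qquad \hat\mu_i\equiv u_i+\tfrac12\sum_k(\bar w_{ki}-\bar w_{ik})e_k\pmod{(y)}.$$
The last coefficient matrix is antisymmetric. Hence, modulo $(y)$, the $\hat\mu_i$ anticommute and square to zero. The formula
$$\hat\phi(fx^\alpha u_J)=fx^\alpha\prod_j\Big(\frac{1+t^{\lambda_j}}2\Big)^{\alpha_j}\hat\mu_J$$
therefore defines a chain map $\mathcal K\to\mathcal E$ that is multiplicative modulo $(y)$. Again $\varepsilon\hat\phi$ is unitriangular, and the argument of (b) finishes the proof. ∎

## 5. Proof of Theorem 3

For $\mathbf k\in\mathbb Z^r$, the map $(g_a)\mapsto(g_a^{k_a})$ of $T$ preserves every $T_\sigma$. Since $P$ is trivial, it induces a based self-map $\psi_{\mathbf k}$ of $M$ over $Q$. These maps commute and are closed under composition.

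The first two pages of the orbit spectral sequences, in homology and in cohomology, split by weight. The map $\psi_{\mathbf k}$ acts on weight $\mathbf q$ by $\mathbf k^{\mathbf q}=\prod_ak_a^{q_a}$, where $0^0=1$.

Using the suspension coordinate, we can form integral combinations $\varphi=\sum n_{\mathbf k}\Sigma\psi_{\mathbf k}$. Such a map induces $\sum n_{\mathbf k}\psi_{\mathbf k}$ on the reduced (co)homology of $M$. This operator acts on weight $\mathbf q$ by $\varphi(\mathbf q)=\sum n_{\mathbf k}\mathbf k^{\mathbf q}$. The functions $\mathbf q\mapsto\varphi(\mathbf q)$ form a ring.

For each $\omega\in\Omega$, there is a combination $\varphi_\omega$ whose values are units of $R$ on $\omega$ and zero elsewhere:

* In case 1, the Vandermonde matrix $(k^q)_{0\le k,q\le\nu}$ has determinant invertible in $R$. Use its adjugate in each coordinate and multiply the resulting functions.
* In case 2, $\mathbf q\sim\mathbf q'$ holds exactly when $\mathbf k^{\mathbf q}\equiv\mathbf k^{\mathbf q'}\pmod p$ for all $\mathbf k$. For each $\mathbf q'\notin\omega$, choose $\mathbf k$ separating it from $\omega$ modulo $p$. Multiply the functions $\mathbf q\mapsto\mathbf k^{\mathbf q}-\mathbf k^{\mathbf q'}$.

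These operators commute with all differentials. So every page splits according to $\Omega$, with $\varphi_\omega$ invertible on the $\omega$-part and zero on the others.

Fix $l>\dim Q$. On the reduced (co)homology of $M$ over $R$, we then have $\varphi_\omega^l\varphi_{\omega'}^l=0$ for $\omega\ne\omega'$. The sum $\Phi=\sum_\omega\varphi_\omega^l$ is a filtered automorphism. Thus the operators $\pi_\omega=\Phi^{-1}\varphi_\omega^l$ are orthogonal filtered idempotents with sum $1$. The operator $\varphi_\omega$ is invertible on $\operatorname{im}\pi_\omega$ and nilpotent on the other summands.

Let $X_\omega$ be the $R$-localized mapping telescope of $\varphi_\omega$. It is simply connected, and its reduced homology is $\operatorname{im}\pi_\omega$ shifted by one. The pinch map followed by the inclusions gives an $R$-homology isomorphism
$$\Sigma M\to\bigvee_\omega X_\omega.$$
Both sides are simply connected and have CW homotopy type. Whitehead's theorem gives the splitting.

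The map $\Sigma M\to X_\omega$ factors up to homotopy through $\varphi_\omega^l$. Its image in reduced cohomology therefore lies in $\operatorname{im}\pi_\omega$. Comparing the two direct sum decompositions gives equality.

By Theorem 2(a), each step of the filtration of $H^*(M;R)$ is a direct summand. The same holds for its filtered retract $\operatorname{im}\pi_\omega$. That module is thus isomorphic to its associated graded, which is the $\omega$-part of $E_2=E_\infty$. This is the stated formula. ∎

**The summands for $\mathcal Z_Q$.** Take the $T_a$ to be the coordinate circles. Then $R=\mathbb Z$, and the weights are the subsets $J\subseteq[m]$. For $J\neq\varnothing$, consider
$$\mathcal Z_Q\to(Q/F_J)\wedge\bigwedge_{j\in J}S^1,\qquad[q,g]\mapsto q\wedge(g_j)_{j\in J}.$$
For $J=\varnothing$, use the projection to $Q$. On the first page of the homology spectral sequence, this map is the projection onto weight $J$. It therefore restricts to an isomorphism on $\operatorname{im}\pi_J$. Whitehead's theorem gives $X_J\simeq\Sigma^{|J|+1}(Q/F_J)$, where $Q/F_\varnothing=Q$ as in [Y1].

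## 6. Examples and sharpness

**Circle actions.** For $n=1$, we have $\zeta u=u-e\,\nabla_1\nabla_1W$. Theorem 1 gives
$$\bar du=c+\sum_j\lambda_jx_j,\qquad u*u=-\binom c2-\sum_j\binom{\lambda_j}2x_j,$$
where $\binom c2$ is the cochain $\sigma\mapsto\binom{c(\sigma)}2$.

**The hypotheses of Theorems 2 and 3 are needed.**

* The Hopf action on $S^3$ shows that Theorem 2(a) can fail for nontrivial $P$.
* Take $Q=[0,1]$, $\lambda_1=(1,0)$, $\lambda_2=(1,2)$ and $R=\mathbb F_2$. Then $M=\mathbb{RP}^3$, but the degree-one class $u_2\in H^*(Q;\Lambda L)$ squares to zero. So the conclusion of 2(c) can fail without its hypothesis. This is Franz's example [F3].
* For $M=\mathbb{CP}^\nu$, weight $q$ is $H^{2q}$. For each prime $p\le\nu$, the Steenrod power $x\mapsto x^p$ connects weights $1$ and $p$. So every prime inverted in case 1 of Theorem 3 is necessary.

**Equivariant cohomology does not suffice.** Let $Q$ be the principal $S^3$-bundle over $S^2\times S^2$ whose Euler class generates $H^4$. Let $Q'=(S^2\times S^5)\#(S^2\times S^5)$. Both have cohomology $\mathbb Z,\mathbb Z^2,\mathbb Z^2,\mathbb Z$ in degrees $0,2,5,7$. By Poincaré duality, any isomorphism of their second cohomology groups extends to a ring isomorphism.

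Let $M\to Q$ and $M'\to Q'$ be principal $T^2$-bundles whose Chern classes $c_1,c_2$ form a basis of $H^2$. Then $H_T^*(M)\cong H_T^*(M')$ as $H^*(BT)$-algebras.

However, $M$ is an $S^3$-bundle over $S^3\times S^3$, so $b_4(M)=0$. The manifold $Q'$ is rationally formal, being a connected sum of simply connected formal manifolds. Hence $H^*(Q';\mathbb Q)\otimes\Lambda(u_1,u_2)$, with $du_i=c_i$, computes $H^*(M';\mathbb Q)$. The classes $c_1u_1u_2$ and $c_2u_1u_2$ give $b_4(M')=2$. Thus Theorem 1 contains information that the equivariant cohomology algebra of [Y1, W] does not determine.
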